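\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\Cn{\mathcal{C}_{\leq 0}}
\def\Cp{\mathcal{C}_{>0}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\TT{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\tz{\widetilde{\zeta}}

\title[Counting indecomposable vector bundles]{A short proof of the counting formula for indecomposable vector bundles on a curve}
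\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schiffmann showed that the number of geometrically indecomposable vector bundles of given rank and degree on a curve over a finite field is a universal expression in the Weil numbers, and he gave a closed formula for it. We derive both statements from one equation, obtained by counting in two ways the maps from a vector bundle to a fixed line bundle. The equation is a finite recursion, and this gives universality. A cancellation of two simple poles then gives the closed formula. Neither Eisenstein series nor Siegel's formula are used.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{1.1.}} Fix $g\geq 0$. By a \emph{curve} we mean a smooth, projective, geometrically connected curve $X$ of genus $g$ over some finite field $\F_q$. Put
$$T_g=\{(q,\alpha_1,\ldots,\alpha_{2g})\in\mathbb{G}_m^{2g+1}\;|\;\alpha_{2i-1}\alpha_{2i}=q\text{ for all }i\},\qquad W_g=\mathfrak{S}_g\ltimes(\mathfrak{S}_2)^g,$$
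and let $K_g$ be the ring obtained from $\Q[T_g]^{W_g}$ by inverting $q^l-1$ for all $l\geq1$. The size of the base field and the Weil numbers of $X$ form a point $\sigma_X$ of $T_g(\mathbb{C})/W_g$. We set
$$\zeta(z)=\frac{\prod_i(1-\alpha_iz)}{(1-z)(1-qz)},\qquad \tz(z)=z^{1-g}\zeta(z).$$
Then $\tz(1/qz)=\tz(z)$, and the value of $\zeta(z)$ at $\sigma_X$ is $\sum_D z^{\deg D}$, summed over the effective divisors of $X$.

Write $\A_{r,d}(X)$ for the number of isomorphism classes of vector bundles of rank $r$ and degree $d$ on $X$ which remain indecomposable over $\overline{\F}_q$. Our purpose is to give a short proof of the following theorem and of its explicit form, Theorem~\ref{T:2}. Both are due to Schiffmann \cite[Theorems 1.1 and 1.2]{S2}.

\begin{theo}\label{T:1}
Let $r\geq1$ and $d\in\Z$. Exactly one element $A_{g,r,d}$ of $K_g$ satisfies $A_{g,r,d}(\sigma_X)=\A_{r,d}(X)$ for all curves $X$.
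\end{theo}

\paragraph{\textbf{1.2.}} Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_n>0)$ be a partition with conjugate $\lambda'$, and put $\langle\lambda,\lambda\rangle=\sum_k(\lambda'_k)^2$. A box $s=(i,c)$, where $1\leq c\leq\lambda_i$, has arm $a(s)=\lambda_i-c$ and leg $l(s)=\lambda'_c-i$. Define
$$J_\lambda(z)=\prod_{s\in\lambda}\zeta^*(q^{-1-l(s)}z^{a(s)}),$$
where $\zeta^*=\zeta$, except that $\zeta^*(q^{-1})=\prod_i(1-\alpha_i^{-1})/(1-q^{-1})$. Next let
$$L=\frac{1}{\prod_{i<j}\tz(z_i/z_j)}\sum_{\sigma\in\mathfrak{S}_n}\sigma\left\{\frac{\prod_{i<j}\tz(z_i/z_j)}{(1-z_1)\prod_{i<n}(1-qz_{i+1}/z_i)}\right\}.$$
If $k_1\leq\cdots\leq k_n$ are the parts of $\lambda$ in increasing order, put
$$H_\lambda(z)=\bigg[L\cdot\prod_{i\,:\,k_i=k_{i+1}}\Big(1-q\frac{z_{i+1}}{z_i}\Big)\bigg]_{z_i=q^{1-i}z^{k_i}}.$$
This is the iterated residue of \cite[1.3]{S2}, written out as in \cite[1.3.2]{FSS}; we will see in Section~4.4 that the poles concerned are simple. For the empty partition $J_\lambda=H_\lambda=1$. Finally, $\Log=\sum_{l\geq1}\frac{\mu(l)}{l}\psi_l\circ\log$, where $\psi_l$ raises each of $q,\alpha_i,z,T$ to the $l$th power.

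\begin{theo}\label{T:2}
Let $A_{g,r}(z)$ be the coefficient of $T^r$ in
$$(q-1)\Log\Big(\sum_\lambda q^{(g-1)\langle\lambda,\lambda\rangle}J_\lambda(z)H_\lambda(z)T^{|\lambda|}\Big).$$
Then $A_{g,r,d}=-\sum_{\xi^r=1}\xi^{-d}\,\mathrm{Res}_{z=\xi}\big(A_{g,r}(z)\frac{dz}{z}\big)$ for all $r\geq1$ and $d\in\Z$.
\end{theo}

\paragraph{\textbf{1.3.}} We begin as in \cite{S2}, by reducing both theorems to a count of flags of subsheaves in bundles whose slopes are all nonpositive (Section~2). This count is the difficult part of \cite{S2}. There, it is shown to lie in $K_g$ by means of the generic spherical Hall algebra of \cite{SV} and the main theorem of \cite{S1}. It is then evaluated using Green's coproduct, Siegel's formula, and Harder's theorems on the rationality and the residues of Eisenstein series. The later treatments known to us either follow this route \cite{MS,FSS} or take its outcome as their starting point \cite{Me1,Me2}.

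We use none of these results. The generating series $\Omega$ of flags lives in a quantum torus, and counting maps to a line bundle shows that
$$\Omega*P=B*S\Omega.$$
Here $P$ is an explicit series counting effective divisors and $S$ is a rescaling of the variables. All we need to know about $B$ is that $B-1$ is supported in positive degrees. Since $\Omega$ is supported in nonpositive degrees, the equation determines \emph{both} unknowns by induction on the rank, with divisions by the elements $q^l-1$ only. This proves the existence of $A_{g,r,d}$ (Section~3). To prove Theorem~\ref{T:2} it is then enough to exhibit a solution (Section~4). Uniqueness is proved in the appendix, from the monodromy theorem also used in \cite{S2}.

\vspace{.1in}

\paragraph{\textbf{1.4.}} The closest antecedent of our equation is the wall-crossing formula for stable pairs of Mozgovoy and Reineke \cite{MR}, which extends work of Thaddeus \cite{Th}. Ours is a dual version of it, with flags added. In \cite{MR} the volumes of the stacks of bundles are known in advance and serve to count pairs, whereas here they are among the unknowns. An induction on the rank based on maps from a line bundle also occurs in \cite[Prop.~3.2]{S1}. Other borrowings are indicated where they occur. What we believe to be new is the characterization of $\Omega$ by this equation, and the resulting proofs of the two theorems.

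\vspace{.1in}

\noindent\textit{Remark.} The comparison of $\A_{r,d}(X)$ with the number of stable Higgs bundles \cite[1.4]{S2} is a separate statement, which we do not reprove. An argument valid in every characteristic is given in \cite{MS}.

\section{Nilpotent endomorphisms and flags}

The reductions in this section are those of \cite[Sections 2, 3]{S2}; see \cite{Hua} for the analogue for quivers and \cite{GHS} for the count of extensions. As in \cite{Me2} we work with nonpositive slopes, so that only vector bundles have to be counted. We include the proofs.

\vspace{.1in}

\paragraph{\textbf{2.1.}} Fix a curve $X$ over $\F_q$. The class of a coherent sheaf is $[\V]=(\rk\V,\deg\V)$. By Riemann--Roch, $\chi=\dim\Hom-\dim\Ext^1$ is given on classes by
$$\chi\big((r,d),(r',d')\big)=(1-g)rr'+rd'-r'd.$$
Let $\Cn$ and $\Cp$ consist of the vector bundles whose Harder--Narasimhan slopes are all $\leq0$, respectively all $>0$. Both contain the zero bundle. We use the following standard facts (see \cite{HN}).
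\begin{itemize}
\item A bundle lies in $\Cn$ if and only if it has no subsheaf of positive degree. This property passes to subsheaves and to extensions, and is insensitive to extension of the base field.
\item Every bundle $\V$ has a unique subbundle $\V^+\in\Cp$ with $\V/\V^+\in\Cn$.
\item There are finitely many bundles of a given class whose subsheaves have degree at most a given constant. A bundle has finitely many subsheaves of a given class.
\end{itemize}
Let $\A^{\leq0}_{r,d}(X)$ count the geometrically indecomposable bundles of class $(r,d)$ in $\Cn$.

\begin{lem}\label{L:bound}
We have $\A_{r,d}(X)=\A_{r,d+r}(X)$. If $d\geq2gr^2$ then $\A_{r,d}(X)=\A^{\leq0}_{r,-d}(X)$.
\end{lem}
\begin{proof}
For the first claim, tensor with a line bundle of degree one, which exists by F.~K.~Schmidt's theorem. Dualizing gives $\A_{r,d}(X)=\A_{r,-d}(X)$. By Serre duality, the Harder--Narasimhan filtration splits at any step where the slope drops by more than $2g-2$. So the slopes of an indecomposable bundle of class $(r,-d)$ are at most $-d/r+2gr$.
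\end{proof}

\paragraph{\textbf{2.2.}} Consider the series
$$N_X=\sum_{\E\in\Cn}\frac{|\{\theta\in\End\E\;|\;\theta\text{ nilpotent}\}|}{|\Aut\E|}\,T^{\rk\E}z^{-\deg\E}.$$
Here and below, sums over bundles are taken over isomorphism classes.

\begin{prop}\label{P:KS}
$\displaystyle\log N_X=\sum_{l\geq1}\frac{1}{l(q^l-1)}\sum_{r\geq1,\,d\geq0}\A^{\leq0}_{r,-d}(X\otimes\F_{q^l})\,T^{lr}z^{ld}.$
\end{prop}
\begin{proof}
By the Krull--Schmidt theorem \cite{At}, $\E=\bigoplus\U^{\oplus n_\U}$ with distinct indecomposables $\U\in\Cn$. The quotient of $\End\E$ by its radical is $\prod M_{n_\U}(k_\U)$, where $k_\U$ is the residue field of $\End\U$. Nilpotence and invertibility can be tested in this quotient. There are $Q^{n(n-1)}$ nilpotent matrices in $M_n(\F_Q)$ \cite{FH}. So $N_X$ is the product over all $\U$ of the series
$$\sum_{n\geq0}\frac{Q^{n(n-1)}}{|GL_n(\F_Q)|}u^n=\exp\sum_{j\geq1}\frac{u^j}{j(Q^j-1)},\qquad Q=|k_\U|,\quad u=T^{\rk\U}z^{-\deg\U},$$
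the equality being Euler's identity.

Automorphism groups of bundles are connected. By Lang's theorem, bundles on $X\otimes\F_{q^l}$ therefore correspond bijectively to isomorphism classes over $\overline{\F}_q$ fixed by the $l$th power of Frobenius. In particular, the bundles $\U$ correspond to the Frobenius orbits of indecomposables with nonpositive slopes over $\overline{\F}_q$. If such an orbit has $e$ members, of class $(r,-d)$, then $k_\U\otimes\overline{\F}_q\simeq\overline{\F}_q^{\,e}$, so $Q=q^e$ and $u=T^{er}z^{ed}$. The orbit thus contributes $\sum_{l\,:\,e|l}e\,T^{lr}z^{ld}/(l(q^l-1))$ to each side of the asserted identity.
\end{proof}

\paragraph{\textbf{2.3.}} The volume of a groupoid is the sum of $1/|\Aut x|$ over its isomorphism classes. The fiber of a functor $\pi$ over $y$ is the groupoid of objects $x$ equipped with an isomorphism $\pi(x)\simeq y$. The volume of the source of $\pi$ is then $\sum_y\mathrm{vol}(\text{fiber over }y)/|\Aut y|$. The next lemma will be used twice.

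\begin{lem}\label{L:ext}
Consider the commutative diagrams of coherent sheaves with exact rows
$$\begin{CD}
0@>>>\U'@>>>\E'@>>>\W'@>>>0\\
@.@V{a}VV@VVV@VV{b}V@.\\
0@>>>\U@>>>\E@>>>\W@>>>0
\end{CD}$$
in which the top row and the maps $a,b$ are fixed, and $b$ is injective. They form a groupoid of volume $q^{-\chi(\W/\W',\,\U)}$.
\end{lem}
\begin{proof}
Let $\eta$ be the class of the top row. A bottom row has a class $\xi\in\Ext^1(\W,\U)$ and automorphism group $\Hom(\W,\U)$. A middle arrow exists if and only if $b^*\xi=a_*\eta$, and then there are $|\Hom(\W',\U)|$ of them. The map $b^*$ is onto because $\Ext^2$ vanishes on a curve. So the volume is
\[\frac{|\Ext^1(\W,\U)|}{|\Ext^1(\W',\U)|}\cdot\frac{|\Hom(\W',\U)|}{|\Hom(\W,\U)|}=q^{\chi(\W',\U)-\chi(\W,\U)}.\qedhere\]
\end{proof}

A \emph{flag} in a bundle $\V$ is a sequence of subsheaves $\V=\V_1\supseteq\V_2\supseteq\cdots$ which is eventually zero. The $\V_k$ need not be saturated.

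\begin{prop}\label{P:Jordan}
With $\V_\bullet$ running over the flags in $\V$, we have
$$N_X=\sum_{\V\in\Cn}\frac{1}{|\Aut\V|}\sum_{\V_\bullet}\prod_{k\geq1}q^{-\chi(\V_{k+1},\V_k)}\,T^{\rk\V_k}z^{-\deg\V_k}.$$
\end{prop}
\begin{proof}
To a bundle $\E$ with a nilpotent endomorphism $\theta$ attach the flag
$$\V_k=\Ker\theta\cap\theta^{k-1}\E\;\simeq\;\Ker\theta^k/\Ker\theta^{k-1}.$$
As $\E$ contains $\V_1$ and is an iterated extension of the $\V_k$, we have $[\E]=\sum[\V_k]$, and $\E\in\Cn$ if and only if $\V_1\in\Cn$. It remains to see that the fiber over $\V_\bullet$ has volume $\prod_kq^{-\chi(\V_{k+1},\V_k)}$.

The pair $(\E',\theta')=(\theta\E,\theta|_{\theta\E})$ has flag $\V_2\supseteq\V_3\supseteq\cdots$. Given this pair, to give $(\E,\theta)$ is to give a diagram
$$\begin{CD}
0@>>>\V_2@>>>\E'@>{\theta'}>>\theta'\E'@>>>0\\
@.@VVV@VV{\iota}V@VVV@.\\
0@>>>\V_1@>>>\E@>{\pi}>>\E'@>>>0
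\end{CD}$$
whose outer vertical arrows are the inclusions. Indeed $\iota$ is then injective, and $\theta=\iota\pi$ has kernel $\V_1$ and induces $\theta'$ on its image $\E'$. Since $[\E'/\theta'\E']=[\V_2]$, these diagrams have volume $q^{-\chi(\V_2,\V_1)}$ by Lemma~\ref{L:ext}. We conclude by induction on the length of the flag.
\end{proof}

\section{A recursion for the volumes of flags}

\paragraph{\textbf{3.1.}} A \emph{type} of shape $\lambda$ is a sequence $\gamma=(\gamma_k)_{k\geq1}$ with $\gamma_k=(\lambda'_k,d_k)\in\Z^2$ and $d_k=0$ for $k>\lambda_1$. Its \emph{rank} is $\lambda'_1$ and its \emph{degree} is $d_1$. A flag has type $[\V_\bullet]=([\V_k])_k$.

For a commutative $K_g$-algebra $R$, let $\TT_R$ be the space of formal sums $\sum c_\gamma e^\gamma$, with $c_\gamma\in R$, in which the $d_k$ are bounded above for each shape. We give it the product
\begin{equation}\label{E:prod}
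e^\beta*e^\gamma=q^{-\sum_k\chi(\gamma_k-\gamma_{k+1},\,\beta_k)}\,e^{\beta+\gamma},
\end{equation}
with unit $1=e^0$. Because of the bounds, each coefficient of a product is a finite sum. Define $S:\TT_R\to\TT_R$ and $\tau:\TT_R\to R((z))[[T]]$ termwise by
$$Se^\gamma=q^{(g+1)\lambda'_1-d_1}e^\gamma,\qquad \tau(e^\gamma)=q^{-\sum_k\chi(\gamma_{k+1},\gamma_k)}\,T^{|\lambda|}z^{-\sum_kd_k}.$$
We also write $e^\gamma=y_1^{-d_1}y_2^{-d_2}\cdots[\lambda]$ and $x_k=y_1\cdots y_k$. An element of $\TT_R$ is then a sum $\sum_\lambda f_\lambda[\lambda]$, where $f_\lambda$ is a power series in $y_1,\ldots,y_{\lambda_1}$ divided by a monomial. Put
$$P=1+P_1,\qquad P_1=\sum_{k\geq1}x_k^{-2g}\prod_{j=1}^k\zeta(y_j\cdots y_k)\;[(k)].$$

\begin{lem}\label{L:rec}
There is a unique pair $\Omega,B\in\TT_R$, both with rank zero part $1$, such that $\Omega$ involves only degrees $\leq0$, $B-1$ involves only degrees $>0$, and
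\begin{equation}\label{E:main}
\Omega*P=B*S\Omega.
\end{equation}
\end{lem}
\begin{proof}
Let subscripts denote the rank. In rank $n\geq1$ the equation reads
$$B_n+(S-1)\Omega_n=\Omega_{n-1}*P_1-\sum_{0<i<n}B_i*S\Omega_{n-i}.$$
The right side is known by induction. Its part of positive degree must be $B_n$, and the rest must be $(S-1)\Omega_n$. In rank $n$ and degree $d\leq0$, the operator $S-1$ is multiplication by the unit $q^{(g+1)n-d}-1$.
\end{proof}

From now on $\Omega$ denotes the solution over $K_g$. By uniqueness, its image is the solution over any $R$.

\vspace{.1in}

\paragraph{\textbf{3.2.}} Fix a curve $X$, and make $\mathbb{C}$ a $K_g$-algebra through $\sigma_X$. Call a function $f$ on isomorphism classes of bundles \emph{admissible} if, in each rank, the subsheaves of the bundles in its support have degrees bounded above. For admissible $f,f'$ put
$$(f\star f')(\V)=\sum_{\U\subseteq\V\text{ subbundle}}f(\U)f'(\V/\U),\qquad \int f=\sum_\V\frac{f(\V)}{|\Aut\V|}\sum_{\V_\bullet}e^{[\V_\bullet]}\;\in\TT_{\mathbb{C}}.$$
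These make sense by Section~2.1, and $f\star f'$ is admissible. The following is a version for flags of Reineke's integration map \cite{Re}.

\begin{lem}\label{L:int}
$\int(f\star f')=\big(\int f\big)*\big(\int f'\big)$.
\end{lem}
\begin{proof}
The left side is a weighted count of flags $\V_\bullet$ together with a subbundle $\U\subseteq\V_1$. Such an object induces two flags, $\U_k=\U\cap\V_k$ and $\W_k=\V_k/\U_k$. The fiber over $(\U_\bullet,\W_\bullet)$ consists of the sequences of extensions $0\to\U_k\to\V_k\to\W_k\to0$, with morphisms from the $(k+1)$st to the $k$th inducing the given inclusions at both ends. Choose these extensions for decreasing $k$. By Lemma~\ref{L:ext} the fiber has volume $\prod_kq^{-\chi(\W_k/\W_{k+1},\,\U_k)}$, which is the factor in (\ref{E:prod}).
\end{proof}

Let $\mathbf{1}$ be the characteristic function of $\Cn$. The next proposition is the main step.

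\begin{prop}\label{P:key}
We have $\int\mathbf{1}=\Omega(\sigma_X)$, and consequently $N_X=\tau(\Omega)(\sigma_X)$.
\end{prop}
\begin{proof}
Choose a line bundle $\M$ of degree $2g$. If $\W\in\Cn$ has class $(r,d)$, then $\Ext^1(\W,\M)$ is dual to $\Hom(\M\otimes\omega_X^{-1},\W)$, and $\M\otimes\omega_X^{-1}$ has degree $2$. Hence
\begin{equation}\label{E:van}
\Ext^1(\W,\M)=0,\qquad|\Hom(\W,\M)|=q^{(g+1)r-d}.
\end{equation}
For an arbitrary bundle $\V$, we compute in two ways the number
$$\mathbf{n}(\V)=|\{\phi:\V\to\M\;|\;\Ker\phi\in\Cn\}|.$$

First sort the maps $\phi$ by their kernel. This gives $\mathbf{n}=\mathbf{1}\star\mathbf{p}$, where $\mathbf{p}(\W)$ is the number of injections $\W\to\M$. The function $\mathbf{p}$ is admissible, and $\int\mathbf{p}-1$ counts the chains $\M=\V_0\supseteq\V_1\supseteq\cdots\supseteq\V_k\neq0$ with $k\geq1$. Such a chain is given by $k$ arbitrary effective divisors $D_j$, through $\V_j=\V_{j-1}(-D_j)$. Therefore $\int\mathbf{p}=P(\sigma_X)$.

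Next sort the maps $\phi$ by their restriction to $\V^+$. The quotient $\Ker\phi/\Ker(\phi|_{\V^+})$ embeds in $\V/\V^+\in\Cn$. So $\Ker\phi$ lies in $\Cn$ if and only if $\Ker(\phi|_{\V^+})$ does. By (\ref{E:van}), each map $\V^+\to\M$ has exactly $|\Hom(\V/\V^+,\M)|$ extensions to $\V$. This gives $\mathbf{n}=\mathbf{b}\star\mathbf{s}$, where $\mathbf{b}$ equals $\mathbf{n}$ on $\Cp$ and vanishes elsewhere, and $\mathbf{s}(\W)=\mathbf{1}(\W)\,|\Hom(\W,\M)|$. By (\ref{E:van}) again, $\int\mathbf{s}=S\int\mathbf{1}$.

If $\mathbf{n}(\V)\neq0$, every subsheaf of $\V$ is an extension of a subsheaf of $\M$ by an object of $\Cn$, and so has degree at most $2g$. Thus $\mathbf{b}$ is admissible, and Lemma~\ref{L:int} yields
$$\Big(\int\mathbf{1}\Big)*P(\sigma_X)=\Big(\int\mathbf{b}\Big)*S\int\mathbf{1}.$$
Now $\int\mathbf{1}$ involves only degrees $\leq0$, and $\int\mathbf{b}-1$ only degrees $>0$. Lemma~\ref{L:rec} gives the first claim. The second follows, since Proposition~\ref{P:Jordan} says that $N_X=\tau(\int\mathbf{1})$.
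\end{proof}

\paragraph{\textbf{3.3.}} \textit{Proof of Theorem~\ref{T:1}.} Define elements $a_{r,d}\in K_g$ by
\begin{equation}\label{E:a}
(q-1)\Log\tau(\Omega)=\sum_{r,d}a_{r,d}\,T^rz^d.
\end{equation}
For $f\in K_g$ we have $(\psi_lf)(\sigma_X)=f(\sigma_{X\otimes\F_{q^l}})$. Apply Propositions~\ref{P:key} and \ref{P:KS} to all the curves $X\otimes\F_{q^l}$. M\"obius inversion gives $a_{r,d}(\sigma_X)=\A^{\leq0}_{r,-d}(X)$. By Lemma~\ref{L:bound} we may therefore take $A_{g,r,d}=a_{r,d'}$, for any $d'\geq2gr^2$ congruent to $d$ modulo $r$. Uniqueness is Proposition~\ref{P:dense}.\qed

\section{Solution of the recursion}

This section is a computation with rational functions over the field $\K=\Q(T_g)$. Put $\kappa=1/\tz$ and $v=\prod_i(1-\alpha_i)/(q-1)$. Then $\kappa(q^{-1})=0$, and
\begin{equation}\label{E:v}
(1-z)\tz(z)\big|_{z=1}=-v,\qquad(1-qz)\tz(z)\big|_{z=q^{-1}}=v=q^{g-1}\zeta^*(q^{-1}).
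\end{equation}

\paragraph{\textbf{4.1.}} Let $\mathcal{R}_n$ be the space of symmetric rational functions of $\underline{z}=(z_1,\ldots,z_n)$ whose denominator is a product of factors $z_i$, $1-q^az_i$ (with $a\in\Z$) and $1-\alpha_sz_i/z_j$. For $F\in\mathcal{R}_m$ and $G\in\mathcal{R}_{n-m}$ set
$$F*G=\sum_{\substack{I\sqcup J=\{1,\ldots,n\}\\|I|=m}}F(q^{|J|}\underline{z}_I)\,G(\underline{z}_J)\prod_{i\in I,\,j\in J}\kappa(z_i/z_j),\qquad SF=q^{(g+1)m}F(q\underline{z}).$$
Up to normalization, this is the shuffle product of \cite{SV}. We map it to $\TT_\K$ by specializing the variables to geometric progressions, a device familiar from realizations of shuffle algebras by difference operators (see \cite{Ts}). For a partition $\lambda$ with $n$ parts put
$$u_i=q^{1-i}x_{\lambda_i},\qquad t_c=q^{1-\lambda'_{c+1}}x_c,\qquad C_\lambda=q^{(g-1)\binom n2}\prod_{i<j}\tz(u_i/u_j)\prod_{i}\prod_{1\leq c<\lambda_i}\zeta(u_i/t_c),$$
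and for $F\in\mathcal{R}_n$ put
$$\Phi(F)=\sum_{\lambda'_1=n}C_\lambda\,F(u_1,\ldots,u_n)\,[\lambda].$$
Each denominator occurring here is a Laurent monomial in the $y_k$ times an invertible power series, so $\Phi(F)\in\TT_\K$. Note that $C_\lambda$ and the $u_i/y_1$ do not involve $y_1$. It is immediate that
\begin{equation}\label{E:PhiP}
\Phi(SF)=S\Phi(F),\qquad\Phi(p)=P_1\quad\text{for }p(z)=z^{-g-1}\tz(z)\in\mathcal{R}_1.
\end{equation}

\begin{lem}\label{L:Phi}
$\Phi(F*G)=\Phi(F)*\Phi(G)$.
\end{lem}
\begin{proof}
Inserting the formula for $\chi$ in (\ref{E:prod}) gives
\begin{equation}\label{E:shift}
f[\mu]*f'[\nu]=q^{(g-1)N}\,f\big|_{x_k\mapsto q^{\nu'_1-\nu'_{k+1}}x_k}\;f'\big|_{x_k\mapsto q^{-\mu'_k}x_k}\;[\mu\cup\nu],
\end{equation}
where $N$ is the number of pairs of parts with $\mu_i\geq\nu_j$.

Fix $\lambda$ and evaluate $F*G$ at $(u_1,\ldots,u_n)$. If $j\in J$, $j+1\in I$ and $\lambda_j=\lambda_{j+1}$, the term $(I,J)$ contains the factor $\kappa(q^{-1})=0$. In the other terms, $I$ precedes $J$ within each group of equal parts. These terms correspond bijectively to the terms $\lambda=\mu\cup\nu$ of $\Phi(F)*\Phi(G)$, with $\mu=(\lambda_i)_{i\in I}$ and $\nu=(\lambda_j)_{j\in J}$. We check that corresponding terms agree.

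A part $\lambda_i=k$ has position $i-\nu'_{k+1}$ in $\mu$ if $i\in I$, and position $i-\mu'_k$ in $\nu$ if $i\in J$. So the substitutions in (\ref{E:shift}) turn the quantities $u,t$ attached to $\mu$ into $q^{|J|}u_i$ ($i\in I$) and $q^{|J|}t_c$. They turn those attached to $\nu$ into $u_j$ ($j\in J$) and $q^{-s_c}t_c$, where $s_c$ is the multiplicity of $c$ in $\mu$. Thus $F$ and $G$ have the same arguments in both terms, and the ratio of the remaining factors is
$$q^{(g-1)(|I||J|-N)}\prod_{j\in J}\prod_{c<\lambda_j}\Bigg[\frac{\zeta(u_j/t_c)}{\zeta(q^{s_c}u_j/t_c)}\prod_{i\in I,\;\lambda_i=c}\frac{\tz(u_j/u_i)}{\tz(u_i/u_j)}\Bigg].$$
In the innermost product $u_i$ runs through $q^{-1}t_c,\ldots,q^{-s_c}t_c$, and $\tz(u_i/u_j)=\tz(u_j/qu_i)$. That product therefore telescopes to $\tz(q^{s_c}u_j/t_c)/\tz(u_j/t_c)$, and the bracket equals $q^{(1-g)s_c}$. As $\sum_{j\in J}\sum_{c<\lambda_j}s_c=|I||J|-N$, the ratio is $1$.
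\end{proof}

\paragraph{\textbf{4.2.}} Put $F_{-1}=0$, $F_0=1$ and, for $n\geq1$,
\begin{equation}\label{E:F}
F_n=v^n\sum_{\sigma\in\mathfrak{S}_n}\sigma\left\{\frac{\prod_{i<j}\kappa(z_j/z_i)}{(1-z_1)\prod_{i<n}(1-qz_{i+1}/z_i)}\right\}=v^nL\prod_{i<j}\kappa(z_j/z_i).
\end{equation}
The factor $1-qz_{i+1}/z_i$ cancels against $\kappa(z_{i+1}/z_i)$, so $F_n\in\mathcal{R}_n$.

\begin{prop}\label{P:sol}
$\Omega=\sum_{n\geq0}\Phi(F_n)$.
\end{prop}
\begin{proof}
Define $G_0=1,G_1,G_2,\ldots$, with $G_n\in\mathcal{R}_n$, by
\begin{equation}\label{E:G}
F_n+F_{n-1}*p=G_n+\sum_{k<n}G_k*SF_{n-k},
\end{equation}
and call the common value $D_n$. We show by induction that $G_n$ has no pole along any hyperplane $z_i=q^{-a}$. By symmetry we may take $i=n$. Among these hyperplanes, the other terms of (\ref{E:G}) have poles only along $z_n=1$ and $z_n=q^{-1}$, and these poles are simple. For $c\in\{1,q\}$, let $\rho_c$ denote multiplication by $1-cz_n$ followed by evaluation at $z_n=c^{-1}$. Put $\Pi_c=\prod_{i<n}\kappa(cz_i)$, and let $\underline{z}$ stand for the remaining variables.

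\emph{The pole at $z_n=1$.} Only the permutations with $\sigma(1)=n$ contribute to the pole of $F_n$, whence
\begin{equation}\label{E:res}
\rho_1F_n=v\,\Pi_1\,F_{n-1}(q\underline{z}).
\end{equation}
(A form of this relation is used in \cite[4.2]{Me1}.) By (\ref{E:v}), $\rho_1(F_{n-1}*p)=-v\,\Pi_1F_{n-1}(q\underline{z})$. The terms $G_k*SF_{n-k}$ with $k<n$ have no pole there. So $\rho_1G_n=0$.

\emph{The pole at $z_n=q^{-1}$.} Put $\Pi=q^{g+1}v\,\Pi_q$. For $k<n$, the pole of $G_k*SF_{n-k}$ comes from the terms with $n\in J$, and (\ref{E:res}) gives
$$\rho_q(G_k*SF_{n-k})=\Pi\cdot(G_k*SF_{n-1-k})(q\underline{z}).$$
The sum over $k<n$ is $\Pi\cdot D_{n-1}(q\underline{z})$. On the left of (\ref{E:G}), only $F_{n-1}*p$ contributes. Its term $J=\{n\}$ gives $\Pi\cdot F_{n-1}(q\underline{z})$, by (\ref{E:v}). Its terms $J=\{j\}$ with $j<n$ together give $\Pi\cdot(F_{n-2}*p)(q\underline{z})$, by (\ref{E:res}) and the identity
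$$p(z_j)\,\kappa(1/qz_j)=z_j^{-g-1}=q^{g+1}\,p(qz_j)\,\kappa(qz_j).$$
The total is again $\Pi\cdot D_{n-1}(q\underline{z})$. So $\rho_qG_n=0$, and the induction is complete.

It follows that $G_n(wz_1,\ldots,wz_n)$ is a Laurent polynomial in $w$. For $n\geq1$ it vanishes at $w=\infty$, by (\ref{E:G}) and induction, because this holds for $p$ and for every $F_j$ with $j\geq1$. Hence $\Phi(G_n)$ involves only negative powers of $y_1$, that is, only positive degrees. By (\ref{E:F}), $\Phi(F_n)$ involves only nonnegative powers of $y_1$. Now apply $\Phi$ to (\ref{E:G}), using (\ref{E:PhiP}) and Lemma~\ref{L:Phi}. We find that $\sum\Phi(F_n)$ and $\sum\Phi(G_n)$ satisfy all the conditions of Lemma~\ref{L:rec}.
\end{proof}

\paragraph{\textbf{4.3.}} \textit{Example.} The coefficient of $[(1,1)]$ in $\Omega$ counts the bundles of rank two in $\Cn$. By Proposition~\ref{P:sol} it equals
$$\frac{q^{g-1}v\,\tz(q^{-2})}{1-y_1}-\frac{q^{g-1}v^2}{(q^2-1)(1-q^{-1}y_1)}.$$
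Letting the degree tend to $-\infty$, we recover Siegel's formula in rank two from the first numerator.

\vspace{.1in}

\paragraph{\textbf{4.4.}} \textit{Proof of Theorem~\ref{T:2}.} Let $\lambda$ have $n$ parts, of which $m_k$ are equal to $k$. By the formula for $\chi$,
$$\tau(f[\lambda])=q^{(g-1)\sum_k\lambda'_k\lambda'_{k+1}}\,T^{|\lambda|}\,f\big|_{x_k=q^{\lambda'_k+\lambda'_{k+1}-n}z^k}.$$
This substitution sends $t_c$ to $q^{1+\lambda'_c-n}z^c$. It sends the $u_i$ to the $w_i=q^{i-n}z^{\lambda_i}$, reversing the order within each group of equal parts. So the double product in $C_\lambda$ becomes the product $J^\circ$ of the factors of $J_\lambda$ with $a(s)>0$. Put
$$U=F_n(w_1,\ldots,w_n)\prod_{\lambda_i>\lambda_j}\tz(w_i/w_j),\qquad v_e=q^{e(g-1)}\zeta^*(q^{-e}).$$
Then $v_1=v$, and $v_{e+1}=\tz(q^{-e-1})=\tz(q^e)$ for $e\geq1$. By Proposition~\ref{P:sol}, the shape $\lambda$ contributes to $\tau(\Omega)$ the product of $T^{|\lambda|}$ and
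\begin{equation}\label{E:contr}
q^{(g-1)\left(\sum_k\lambda'_k\lambda'_{k+1}+\binom n2\right)}\,J^\circ\,U\prod_k\prod_{1\leq e<m_k}v_{e+1}^{m_k-e}.
\end{equation}

On the other hand $L=v^{-n}F_n\prod_{i<j}\tz(z_j/z_i)$, and $H_\lambda$ is computed at the point $z_i=w_{n+1-i}$. The only singular factors there are the $\tz(z_{i+1}/z_i)$ with $k_i=k_{i+1}$, each with a simple pole. So (\ref{E:v}) gives
$$H_\lambda=v^{-n}\,U\prod_k\prod_{1\leq e<m_k}v_e^{m_k-e}.$$
To compare the two expressions, note that
$$v^m\prod_{1\leq e<m}(v_{e+1}/v_e)^{m-e}=v_1\cdots v_m=q^{(g-1)\binom{m+1}2}\prod_{e=1}^m\zeta^*(q^{-e}).$$
For $m=m_k$, the last product consists of the factors of $J_\lambda$ with $a(s)=0$ in the rows of length $k$. Moreover $m_k=\lambda'_k-\lambda'_{k+1}$ and $n=\lambda'_1$, so that
$$\sum_k\lambda'_k\lambda'_{k+1}+\binom n2+\sum_k\binom{m_k+1}2=\langle\lambda,\lambda\rangle.$$
Thus (\ref{E:contr}) equals $q^{(g-1)\langle\lambda,\lambda\rangle}J_\lambda H_\lambda$.

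By (\ref{E:a}), the expansion of $A_{g,r}(z)$ at $z=0$ is therefore $\sum_da_{r,d}z^d$. By Section~3.3, $A_{g,r,d}$ depends only on $d$ modulo $r$ and equals $a_{r,d}$ for large $d$. So $A_{g,r}(z)$ differs from $\sum_{e=0}^{r-1}A_{g,r,e}\,z^e/(1-z^r)$ by a Laurent polynomial. The residue of $\frac{z^e}{1-z^r}\frac{dz}{z}$ at an $r$th root of unity $\xi$ is $-\xi^e/r$. Multiplying by $-\xi^{-d}$ and summing over $\xi$ gives the theorem.\qed

\appendix

\section{Uniqueness}

As in \cite[Appendix B]{S2} we appeal to a monodromy theorem, but Chebotarev's theorem takes the place of Deligne's equidistribution theorem. Let $g\geq1$, let $k$ be a finite field of odd characteristic, and let $h\in k[x]$ be squarefree of degree $2g$. The curves $y^2=h(x)(x-t)$ form a family of genus $g$ over $Y=\mathrm{Spec}\,k[t,1/h(t)]$. For a prime $\ell$ invertible in $k$, their first cohomology groups define a continuous representation $\varrho:\pi_1(Y)\to GSp_{2g}(\Q_\ell)$. By \cite[Theorem 10.1.16]{KS}, the image of the geometric fundamental group is Zariski dense in $Sp_{2g}$.

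\begin{prop}\label{P:dense}
If $f\in K_g$ vanishes at $\sigma_X$ for every curve $X$, then $f=0$.
\end{prop}
\begin{proof}
Clearing denominators, we may assume that $f\in\Q[T_g]^{W_g}$. If $g=0$ then $f$ is a Laurent polynomial in $q$ with infinitely many roots. Let $g\geq1$. Then $T_g$ is a maximal torus of $GSp_{2g}$, with Weyl group $W_g$ and multiplier $q$, so $f$ extends to a regular class function on $GSp_{2g}$. By hypothesis, $f\circ\varrho$ vanishes on the Frobenius classes of all closed points of $Y$. Their union is dense in $\pi_1(Y)$ by Chebotarev's theorem. Hence $f$ vanishes on the Zariski closure of the image of $\varrho$. This group contains $Sp_{2g}$ and an element whose multiplier has infinite order, so it is all of $GSp_{2g}$.
\end{proof}

\begin{thebibliography}{GHS}

\bibitem[At]{At} M.~Atiyah, \emph{On the Krull--Schmidt theorem with application to sheaves}, Bull. Soc. Math. France \textbf{84} (1956).

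\bibitem[FSS]{FSS} R.~Fedorov, A.~Soibelman, Y.~Soibelman, \emph{Motivic classes of moduli of Higgs bundles and moduli of bundles with connections}, arXiv:1705.04890.

\bibitem[FH]{FH} N.~Fine, I.~Herstein, \emph{The probability that a matrix be nilpotent}, Illinois J. Math. \textbf{2} (1958).

\bibitem[GHS]{GHS} O.~Garc\'ia-Prada, J.~Heinloth, A.~Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem[HN]{HN} G.~Harder, M.~S.~Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975).

\bibitem[Hua]{Hua} J.~Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra \textbf{226} (2000).

\bibitem[KS]{KS} N.~Katz, P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, AMS Colloquium Publications \textbf{45}, 1999.

\bibitem[Me1]{Me1} A.~Mellit, \emph{Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)}, arXiv:1707.04214.

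\bibitem[Me2]{Me2} A.~Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. \textbf{192} (2020).

\bibitem[MR]{MR} S.~Mozgovoy, M.~Reineke, \emph{Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing}, arXiv:1310.4991.

\bibitem[MS]{MS} S.~Mozgovoy, O.~Schiffmann, \emph{Counting Higgs bundles and type $A$ quiver bundles}, arXiv:1705.04849.

\bibitem[Re]{Re} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003).

\bibitem[S1]{S1} O.~Schiffmann, \emph{Spherical Hall algebras of curves and Harder--Narasimhan stratas}, arXiv:1002.0987.

\bibitem[S2]{S2} O.~Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, arXiv:1406.3839 (numbering of the 2014 preprint); Ann. of Math. \textbf{183} (2016).

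\bibitem[SV]{SV} O.~Schiffmann, E.~Vasserot, \emph{Hall algebras of curves, commuting varieties and Langlands duality}, arXiv:1009.0678.

\bibitem[Th]{Th} M.~Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. \textbf{117} (1994).

\bibitem[Ts]{Ts} A.~Tsymbaliuk, \emph{Difference operators via GKLO-type homomorphisms: shuffle approach and application to quantum $Q$-systems}, arXiv:2207.02804.

\end{thebibliography}

\end{document}
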